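\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alphaph}{\alpha_{\rm ph}}
\newcommand{\rhoph}{\rho_{\rm ph}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{Tr}_{\C^4}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of asymptotic renormalization]{A short proof of the asymptotic renormalization of Dirac's polarized vacuum}
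\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gravejat, Lewin and S\'er\'e proved that the physical density of the vacuum in the reduced Bogoliubov-Dirac-Fock model has an asymptotic expansion in the physical coupling constant, with coefficients that do not depend on the renormalization constant $Z_3$. We give a short proof of their theorem, under the same assumptions. The perturbed Dirac sea solves a quadratic equation, which we study using only the inequalities of H\"older and Young. The nonlinear part of the polarization turns out to gain a fraction of a derivative, uniformly in the ultraviolet cut-off. The theorem is then obtained by inserting the truncated series into a contraction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

In Quantum Electrodynamics, predictions are expected to lose their dependence on the ultraviolet cut-off once they are written in terms of the observed charge of the electron. Gravejat, Lewin and S\'er\'e \cite{GLS11} turned this principle into a theorem for the reduced Bogoliubov-Dirac-Fock model, a mean-field theory of the Dirac sea which originates in \cite{CI} and was analyzed in \cite{HLS05a,HLS05b,GLS09}. Their result is reviewed in \cite{Lewin,GHLS}, and we know of no other proof of it. The aim of this paper is to give a simpler one.

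We begin with the model. Let $D^0=\boldsymbol{\alpha}\cdot(-i\nabla)+\beta$ be the free Dirac operator on $\gH=L^2(\R^3,\C^4)$, and let $P^0_\pm$ be its positive and negative spectral projectors. The cut-off is the projector $\Pi_\Lambda$ onto the momenta $|p|\leq\Lambda$, with range $\gH_\Lambda$. The nucleus is described by a real density $\nu$ in the Coulomb space
$$\cC=\Big\{f\ :\ \int_{\R^3}|k|^{-2}|\widehat f(k)|^2\,dk<\infty\Big\}.$$
The polarized vacuum, at zero chemical potential, is an operator $P$ on $\gH_\Lambda$ such that
\begin{equation}\label{eq:SCF}
\left\{\begin{array}{l}
P=\chi_{(-\infty,0)}(D)+\delta,\qquad 0\leq\delta\leq\chi_{\{0\}}(D),\\[2pt]
D=\Pi_\Lambda\big(D^0+\alpha(\rho[P-P^0_-]-\nu)\ast|x|^{-1}\big)\Pi_\Lambda.
\end{array}\right.
\end{equation}
Here $\alpha$ is the \emph{bare} coupling constant and $\rho[A](x)=\tr A(x,x)$ is the density of an operator $A$. The density of the vacuum is defined by the following result, in which $\gS_1$ and $\gS_2$ are the trace class and the Hilbert-Schmidt class.

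\begin{thm}[The polarized vacuum \cite{HLS05b,GLS09}]\label{thm:existence}
For all $\alpha\geq0$, $\Lambda>0$ and $\nu\in\cC$, there is a solution $P$ of \eqref{eq:SCF} for which $Q=P-P^0_-$ satisfies
\begin{equation}\label{eq:class}
Q\in\gS_2(\gH_\Lambda),\qquad P^0_\pm QP^0_\pm\in\gS_1(\gH_\Lambda),\qquad \rho[Q]\in L^2(\R^3)\cap\cC.
\end{equation}
The density $\rho[Q]$ does not depend on the choice of such a solution.
\end{thm}

As in \cite{HLS05b,GLS11}, the \emph{physical} coupling constant and density are given by
\begin{equation}\label{eq:renorm}
\boxed{\alphaph=Z_3\alpha,\qquad Z_3=\frac1{1+\alpha B_\Lambda}=1-\alphaph B_\Lambda,\qquad \alphaph\rhoph=\alpha\big(\nu-\rho[Q]\big),}
\end{equation}
where $B_\Lambda$ is the increasing function of $\Lambda$
\begin{equation}\label{eq:B}
B_\Lambda=\frac1\pi\int_0^{\Lambda/\sqrt{1+\Lambda^2}}\frac{z^2-z^4/3}{1-z^2}\,dz\underset{\Lambda\to\infty}{=}\frac2{3\pi}\log\Lambda+O(1).
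\end{equation}
We take $\alphaph>0$ and $Z_3\in(0,1)$ as the independent parameters. They determine $\alpha$ and $\Lambda$, and at fixed $Z_3$ the cut-off is exponentially large in $1/\alphaph$.

Formal perturbation theory, with no cut-off, produces a series $\sum_n\alphaph^n\nu_n$ whose coefficients depend on $\nu$ alone. The first one is $\nu_0=\nu$, the second generates the Uehling potential \cite{Uehling,Serber}, and the general one is given by the recursion \eqref{eq:nu_n} below. The result that we prove is \cite[Theorem 3]{GLS11}.

\begin{thm}[Asymptotic renormalization \cite{GLS11}]\label{thm:main}
Let $N\geq0$ be an integer, let $0<\epsilon<1$, and let $\nu\in L^2(\R^3)\cap\cC$ satisfy
\begin{equation}\label{eq:hyp}
\int_{\R^3}\log(1+|k|)^{2N+2}\,|\widehat\nu(k)|^2\,dk<\infty.
\end{equation}
Then $\nu_0,\dots,\nu_N\in L^2(\R^3)\cap\cC$, and there are positive constants $C(N,\epsilon,\nu)$ and $a_0(N,\epsilon,\nu)$ such that
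\begin{equation}\label{eq:main}
\boxed{\Big\|\rhoph(\alphaph,Z_3)-\sum_{n=0}^N\alphaph^n\,\nu_n\Big\|_{L^2\cap\cC}\leq C(N,\epsilon,\nu)\,\alphaph^{N+1}}
\end{equation}
whenever $0<\alphaph\leq a_0(N,\epsilon,\nu)$ and $\epsilon\leq Z_3\leq1-\epsilon$.
\end{thm}

Let us compare the two proofs. In \cite{GLS11}, $\rhoph$ is first expanded at fixed cut-off, with coefficients $\nu_{n,\Lambda}$. These coefficients, the remainder and the differences $\nu_{n,\Lambda}-\nu_n$ are then estimated in turn. All of this rests on bounds with logarithmic weights for each term of the resolvent expansion and each position of the cut-offs. Those bounds use Schatten space inequalities, a separate residue computation at third order, and a submultiplicative inequality for the Uehling multiplier. Our proof differs in three ways.
\begin{itemize}
\item \emph{We do not estimate the resolvent integrals.} The perturbed Dirac sea solves the quadratic equation \eqref{eq:quadratic}, so that bounds on one linear and two bilinear maps control all orders at once. The cut-off enters only as a small change of the potential.
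\item \emph{The nonlinear terms are smoothing.} They send $L^2\cap\cC$ into $H^{1/6}\cap\cC$. No logarithmic weight has to be carried through them.
\item \emph{We do not expand at fixed cut-off.} The density $\rhoph$ is the fixed point of a contraction, and $\sum_{n\leq N}\alphaph^n\nu_n$ is an approximate fixed point. The functions $\nu_{n,\Lambda}$ never appear.
\end{itemize}

Several ingredients come from earlier work. Computing the diagonal blocks of a perturbed projector from $P^2=P$, and the off-diagonal ones from $[D,P]=0$, is McWeeny's density matrix perturbation theory \cite{McWeeny}. For the Dirac sea, the first of these two relations is a basic tool in \cite{BBHS,HLS05a}. The use of a contraction, and of the smallness of $P^0_+(p)P^0_-(q)$ for $p$ close to $q$, is found in \cite{HLS05a}. The renormalized equation is due to \cite{HLS05b}, and the statement of Proposition \ref{prop:U} is modelled on \cite[Proposition 3.1]{GLS11}. Our spaces of kernels are weighted variants of the algebras of convolution-dominated operators, see for instance \cite{FL}. The only result on the model that we take for granted is Theorem \ref{thm:existence}, which is needed to state Theorem \ref{thm:main}.

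Section \ref{sec:def} introduces the renormalized equation and the sequence $\{\nu_n\}$. In Section \ref{sec:prelim} we state two estimates, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. They are proved in Appendices \ref{app:U} and \ref{app:F}.

\section{The renormalized equation and the sequence $\{\nu_n\}$}\label{sec:def}

\subsubsection*{Notation}
We write $E(p)=(1+|p|^2)^{1/2}$ and $\ell(k)=\log(2+|k|)$, and we use the unitary Fourier transform. The spaces $\cX=L^2\cap\cC$, $\cX_m$ and $\cY=H^{1/6}\cap\cC$ of real functions have the norms
$$\norm f_{\cX}=\Big\|\frac{E}{|k|}\widehat f\,\Big\|_{L^2},\qquad \norm f_{\cX_m}=\Big\|\frac{\ell^mE}{|k|}\widehat f\,\Big\|_{L^2},\qquad \norm f_{\cY}=\Big\|\frac{E^{7/6}}{|k|}\widehat f\,\Big\|_{L^2}.$$
Thus $\cY\subset\cX_m\subset\cX$ for all $m\geq0$, and the assumption of Theorem \ref{thm:main} is that $\nu\in\cX_{N+1}$. From now on, $A(p,q)$ is the kernel of an operator $A$ in momentum space, and $|A(p,q)|$ is its matrix norm. The density of $A$ is then given by
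\begin{equation}\label{eq:density}
\widehat{\rho[A]}(k)=(2\pi)^{-3/2}\int_{\R^3}\tr A(q+k,q)\,dq,
\end{equation}
whenever this integral converges absolutely for almost every $k$.

The operator $S=P^0_+-P^0_-$ is the multiplication by $S(p)=(\boldsymbol{\alpha}\cdot p+\beta)/E(p)$, and $P^0_\pm(p)=(1\pm S(p))/2$. In terms of the unit vector $\omega(p)=(p,1)/E(p)$ of $\R^4$, the anticommutation relations read $(S(p)-S(q))^2=|\omega(p)-\omega(q)|^2$. Since $\big|x/|x|-y/|y|\big|\leq2|x-y|/\max(|x|,|y|)$, we have
\begin{equation}\label{eq:angle}
|P^0_\pm(p)P^0_\mp(q)|\leq|S(p)-S(q)|=|\omega(p)-\omega(q)|\leq\frac{4|p-q|}{E(p)+E(q)}.
\end{equation}

\subsection{The response of the vacuum}
Let $\mu\in\cX$ and $0<\Lambda\leq\infty$, with $\Pi_\infty=1$. The potential $V_{\mu,\Lambda}=\Pi_\Lambda(\mu\ast|x|^{-1})\Pi_\Lambda$, which we regard as an operator on the whole of $\gH$, has the scalar kernel
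\begin{equation}\label{eq:V}
V_{\mu,\Lambda}(p,q)=\sqrt{\frac2\pi}\;\frac{\widehat\mu(p-q)}{|p-q|^2}\;\mathbf 1_{|p|,|q|\leq\Lambda}.
\end{equation}
As $(|k|E)^{-1}\in L^2$, the function $\widehat\mu/|k|^2$ is integrable and $\norm{V_{\mu,\Lambda}}\leq C\norm\mu_\cX$. Set
\begin{equation}\label{eq:Qn}
Q_{n,\Lambda}(\mu_1,\dots,\mu_n)=-\frac1{2\pi}\int_\R\frac1{D^0+i\eta}\prod_{j=1}^n\Big(V_{\mu_j,\Lambda}\frac1{D^0+i\eta}\Big)d\eta.
\end{equation}
An invertible self-adjoint operator satisfies $\chi_{(-\infty,0)}(D)=\frac12-\frac1{2\pi}\int_\R(D+i\eta)^{-1}d\eta$, as a strong principal value. When $\norm{V_{\mu,\Lambda}}<1$, the Neumann series therefore gives
\begin{equation}\label{eq:Q}
Q_\Lambda(\mu):=\chi_{(-\infty,0)}(D^0-V_{\mu,\Lambda})-P^0_-=\sum_{n\geq1}Q_{n,\Lambda}(\mu,\dots,\mu)
\end{equation}
in operator norm. By Cauchy's formula, the first term has the kernel
$$V_{\mu,\Lambda}(p,q)\,\frac{P^0_+(p)P^0_-(q)+P^0_-(p)P^0_+(q)}{E(p)+E(q)}.$$
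The numerator is $(1-S(p)S(q))/2$, with trace $|\omega(p)-\omega(q)|^2$. For $\Lambda<\infty$, the density of $Q_{1,\Lambda}(\mu)$ thus has the Fourier transform $B_\Lambda(k)\widehat\mu(k)$, where
\begin{equation}\label{eq:Bk}
B_\Lambda(k)=\int_{|q|,|q+k|\leq\Lambda}b(q,k)\,dq,\qquad b(q,k)=\frac{|\omega(q+k)-\omega(q)|^2}{2\pi^2|k|^2\big(E(q+k)+E(q)\big)}\geq0.
\end{equation}
We put
$$U_\Lambda(k)=B_\Lambda-B_\Lambda(k),\qquad U(k)=\lim_{\Lambda\to\infty}U_\Lambda(k),$$
and denote by $\cU_\Lambda$ and $\cU$ the corresponding Fourier multipliers.\footnote{We keep this definition of $U_\Lambda(k)$ for $|k|>2\Lambda$, where \cite{GLS11} sets it to zero. In this way $\nu$ need not be truncated in \eqref{eq:renorm_eq}. The limit $U$ is the same. Its classical closed form, $U(k)=\frac{|k|^2}{4\pi}\int_0^1\frac{z^2-z^4/3}{1+|k|^2(1-z^2)/4}\,dz$, will not be used.} The nonlinear part of the response is described by
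\begin{align*}
F_\Lambda(\mu)&=-\rho\big[Q_\Lambda(\mu)-Q_{1,\Lambda}(\mu)\big],\\
F_n(\mu_1,\dots,\mu_n)&=-\rho\Big[\frac1{n!}\sum_{\tau}Q_{n,\infty}(\mu_{\tau(1)},\dots,\mu_{\tau(n)})\Big],\qquad n\geq2,
\end{align*}
where $\tau$ runs over the permutations of $\{1,\dots,n\}$. The existence of $U$, $F_\Lambda$ and $F_n$ is part of Propositions \ref{prop:U} and \ref{prop:F}.

\subsection{Definition of $\{\nu_n\}$}
In the variables \eqref{eq:renorm}, the self-consistent equation takes the form
\begin{equation}\label{eq:renorm_eq}
\boxed{(1-\alphaph\,\cU_\Lambda)\rhoph=\nu+F_\Lambda(\alphaph\rhoph),}
\end{equation}
as will be checked in Section \ref{sec:proof}. The $\nu_n$ are the coefficients of its formal solution for $\Lambda=\infty$. That is, $\nu_0=\nu$ and, for $n\geq1$,
\begin{equation}\label{eq:nu_n}
\nu_n=\cU\nu_{n-1}+\sum_{j=3}^n\ \sum_{n_1+\dots+n_j=n-j}F_j(\nu_{n_1},\dots,\nu_{n_j}).
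\end{equation}
This is the recursion of \cite{GLS11}. The maps $F_j$ are not symmetrized there, but this makes no difference because the inner sum is invariant under permutations.

\section{Two preliminary results}\label{sec:prelim}

\subsection{The linear term}
The first result trades one factor $\ell(k)$ for each power of $1/\log\Lambda$.

\begin{prop}[Convergence of $U_\Lambda$]\label{prop:U}
The limit $U(k)$ exists for all $k\neq0$, and $|U(k)|\leq C\ell(k)$. For every $m\geq0$ there is a constant $C_m$ such that
\begin{equation}\label{eq:U}
\forall\Lambda\geq4,\ \forall k\neq0,\qquad|U_\Lambda(k)-U(k)|\leq C_m\frac{\ell(k)^{m+1}}{(\log\Lambda)^m}.
\end{equation}
\end{prop}

The proof, in Appendix \ref{app:U}, is an application of Taylor's formula.

\subsection{The nonlinear terms}
The second result contains the gain of regularity.

\begin{prop}[Estimates on $F_\Lambda$]\label{prop:F}
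There are universal constants $r,C>0$ with the following properties. Let $0<\Lambda\leq\infty$ and $\norm\mu_\cX,\norm{\mu'}_\cX\leq r$. Then $Q_\Lambda(\mu)$ is Hilbert-Schmidt, $F_\Lambda(\mu)$ is well defined in $\cY$, and
\begin{align}
\norm{F_\Lambda(\mu)-F_\Lambda(\mu')}_\cY&\leq C\norm{\mu-\mu'}_\cX,\label{eq:Lip}\\
\norm{F_\Lambda(\mu)-F_\infty(\mu)}_\cY&\leq C\Lambda^{-1/6}.\label{eq:cutoff}
\end{align}
Moreover, $F_j$ is a $j$-linear map from $\cX^j$ to $\cY$ of norm at most $C^j$, and
\begin{equation}\label{eq:series}
F_\infty(\mu)=\sum_{j\geq3}F_j(\mu,\dots,\mu).
\end{equation}
\end{prop}

This is proved in Appendix \ref{app:F}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write $a=\alphaph$. In this section, constants and the meaning of ``$a$ small'' depend only on $N$, $\epsilon$ and $\nu$.

The operator $\cU$ maps $\cX_{m+1}$ into $\cX_m$, and the $F_j$ take their values in $\cY\subset\cX_m$. By induction, \eqref{eq:nu_n} gives $\nu_n\in\cX_{N+1-n}$ for $0\leq n\leq N$. We set
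$$\sigma=\sum_{n=0}^Na^n\nu_n,\qquad R=1+\frac{\norm\nu_\cX}\epsilon+\sum_{n=0}^N\norm{\nu_n}_\cX.$$

\setcounter{step}{0}
\begin{step}
For $a$ small, we have
\begin{equation}\label{eq:stability}
\norm{\rhoph-\sigma}_\cX\leq\frac2\epsilon\,\norm{\nu+a\,\cU_\Lambda\sigma+F_\Lambda(a\sigma)-\sigma}_\cX.
\end{equation}
\end{step}

The symbol of $1-a\,\cU_\Lambda$ is $Z_3+aB_\Lambda(k)\geq\epsilon$, so its inverse has norm at most $1/\epsilon$ on $\cX$. Consider the map
$$T(f)=(1-a\,\cU_\Lambda)^{-1}\big(\nu+F_\Lambda(af)\big)$$
on the closed ball of radius $R$ in $\cX$. By \eqref{eq:Lip}, it is defined and has Lipschitz constant at most $Ca/\epsilon$ when $aR\leq r$. Also $\norm{T(0)}_\cX\leq R-1$. For $a$ small, $T$ is therefore a $\frac12$-contraction of this ball into itself. The ball contains $\sigma$, so the fixed point $f$ satisfies $\norm{f-\sigma}_\cX\leq2\norm{T(\sigma)-\sigma}_\cX$. This gives \eqref{eq:stability} with $f$ in place of $\rhoph$.

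To see that $f=\rhoph$, let $Q=Q_\Lambda(af)$. The operator $D^0-V_{af,\Lambda}$ commutes with $\Pi_\Lambda$ and equals $D^0$ on $\gH_\Lambda^\perp$, hence $Q=\Pi_\Lambda Q\Pi_\Lambda$. The definition of $F_\Lambda$ and the equation $f=T(f)$ give
$$\widehat{\rho[Q]}=aB_\Lambda(k)\widehat f-\widehat{F_\Lambda(af)}=\widehat\nu-Z_3\widehat f.$$
Thus $\rho[Q]\in\cX$ and $\alpha(\nu-\rho[Q])=af$, which means that the restriction of $P^0_-+Q$ to $\gH_\Lambda$ solves \eqref{eq:SCF} with $\delta=0$. Since $P^0_-+Q$ is a projector,
\begin{equation}\label{eq:idempotent}
Q^2=Q-P^0_-Q-QP^0_-=P^0_+QP^0_+-P^0_-QP^0_-.
\end{equation}
As $Q$ is Hilbert-Schmidt, \eqref{eq:class} follows, and $f=\rhoph$ by Theorem \ref{thm:existence}.

\begin{step}
For $a$ small, the right-hand side of \eqref{eq:stability} is at most $Ca^{N+1}$.
\end{step}

The function to be estimated is the sum
\begin{equation}\label{eq:three}
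\big(\nu+a\,\cU\sigma+F_\infty(a\sigma)-\sigma\big)\;+\;a(\cU_\Lambda-\cU)\sigma\;+\;\big(F_\Lambda(a\sigma)-F_\infty(a\sigma)\big).
\end{equation}
The first term does not involve $\Lambda$. Since $\cU\nu_n\in\cX$ for $n\leq N$, Proposition \ref{prop:F} shows that it is a convergent power series in $a$ with values in $\cX$. Its coefficients of order $0,\dots,N$ vanish by \eqref{eq:nu_n}, so it is $O(a^{N+1})$.

Next, $aB_\Lambda=1-Z_3\geq\epsilon$. By \eqref{eq:B}, we have $\Lambda\geq4$ and $\log\Lambda\geq\epsilon/a$ for $a$ small. Applying \eqref{eq:U} to $\nu_n$ with $m=N-n$, we bound the second term by
$$C\sum_{n=0}^N\frac{a^{n+1}}{(\log\Lambda)^{N-n}}\norm{\nu_n}_{\cX_{N+1-n}}\leq Ca^{N+1}.$$
By \eqref{eq:cutoff}, the third term is at most $Ce^{-\epsilon/(6a)}=O(a^{N+1})$. Theorem \ref{thm:main} is proved.\qed

\begin{remark}
It is observed in \cite[Section 2.2]{GLS11} that the bounds obtained there are too weak to define the Borel transform $\sum_nt^n\nu_n/n!$. The gain of regularity shows that it converges in $\cX$ for small $t$, provided $\nu\in H^s\cap\cC$ for some $s>0$. Indeed, we may take $s\leq1/6$. The inequality $\ell(k)^m\leq s^{-m}m!\,(2+|k|)^s$ bounds the norm of $\cU^m:H^s\cap\cC\to\cX$ by $C_s^{m+1}m!$. Iterating the linear term in \eqref{eq:nu_n}, and using $m!\,n_1!\cdots n_j!\leq n!$ in the sum below, we find a constant $K$ such that $x_n=\norm{\nu_n}_\cX/n!$ satisfies
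$$x_n\leq K^{n+1}+\sum_{j=3}^n\ \sum_{m+n_1+\dots+n_j=n-j}K^{m+j+1}x_{n_1}\cdots x_{n_j}.$$
By induction, the $x_n$ are dominated by the Taylor coefficients of the solution $y(t)$ of $y=K(1-Kt)^{-1}\big(1+\sum_{j\geq3}(Kty)^j\big)$ with $y(0)=K$. This solution is analytic near $t=0$ by the implicit function theorem.
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:U}}\label{app:U}

Let $k\neq0$ and $e=k/|k|$. We compare the function $b(q,k)$ of \eqref{eq:Bk} with
$$b_0(q,e)=\frac{|\partial_e\omega(q)|^2}{4\pi^2E(q)}=\frac1{4\pi^2E(q)^3}\Big(1-\frac{(q\cdot e)^2}{E(q)^2}\Big).$$
Polar coordinates and the variable $z=|q|/E(q)$ show that $\int_{|q|\leq\Lambda}b_0\,dq=B_\Lambda$. By \eqref{eq:angle}, both $b$ and $b_0$ are at most $CE(q)^{-3}$, hence
\begin{equation}\label{eq:crude}
\forall\Lambda\geq2,\qquad|U_\Lambda(k)|\leq C\log\Lambda.
\end{equation}
When $|q|\geq2|k|$, we have $E\geq E(q)/2$ on the segment $[q,q+k]$. Since $|\nabla E|\leq1$ and $|\nabla^2\omega|\leq CE^{-2}$, Taylor's formula gives
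$$\Big|\frac{\omega(q+k)-\omega(q)}{|k|}-\partial_e\omega(q)\Big|+\Big|\frac1{E(q+k)+E(q)}-\frac1{2E(q)}\Big|\leq\frac{C|k|}{E(q)^2}.$$
The four quantities compared here are $O(E(q)^{-1})$, so $|b-b_0|\leq C|k|E(q)^{-4}$ for $|q|\geq2|k|$. In particular, $b_0-b$ is integrable on $\R^3$, and
$$U_\Lambda(k)-\int_{\R^3}(b_0-b)\,dq=\int_{|q|>\Lambda}(b-b_0)\,dq+\int_{|q|\leq\Lambda<|q+k|}b\,dq.$$
For $\Lambda\geq2|k|$, both integrals on the right are $O(|k|/\Lambda)$, the second because its domain lies in the shell $\Lambda-|k|\leq|q|\leq\Lambda$. Therefore $U(k)$ exists and
\begin{equation}\label{eq:rate}
\forall\Lambda\geq2|k|,\qquad|U_\Lambda(k)-U(k)|\leq C|k|/\Lambda.
\end{equation}
Taking $\Lambda=2+2|k|$ in \eqref{eq:crude} and \eqref{eq:rate}, we get $|U(k)|\leq C\ell(k)$.

Now let $\Lambda\geq4$. If $|k|\leq\sqrt\Lambda$, then \eqref{eq:rate} applies and gives $|U_\Lambda-U|\leq C\Lambda^{-1/2}$. If $|k|>\sqrt\Lambda$, then $\log\Lambda\leq2\ell(k)$, and \eqref{eq:crude} gives $|U_\Lambda-U|\leq C\ell\leq C\ell\,(2\ell/\log\Lambda)^m$. In both cases \eqref{eq:U} holds.\qed

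\section{Proof of Proposition \ref{prop:F}}\label{app:F}

\setcounter{step}{0}
\begin{step}
A quadratic equation for the perturbed projector.
\end{step}

For a bounded operator $M$, let
$$\cL M=\int_0^\infty e^{-s|D^0|}\big(P^0_+MP^0_--P^0_-MP^0_+\big)e^{-s|D^0|}\,ds.$$
As $|D^0|\geq1$, the map $\cL$ is continuous for the operator norm. If $M$ has a locally integrable kernel, then so does $\cL M$, namely
\begin{equation}\label{eq:L}
(\cL M)(p,q)=\frac{P^0_+(p)M(p,q)P^0_-(q)-P^0_-(p)M(p,q)P^0_+(q)}{E(p)+E(q)}.
\end{equation}
We use this formula to define $\cL$ on arbitrary kernels. By \eqref{eq:angle} and the cyclicity of the trace,
\begin{equation}\label{eq:Lbounds}
|(\cL M)(p,q)|\leq\frac{2|M(p,q)|}{E(p)+E(q)},\qquad|\tr(\cL M)(p,q)|\leq\frac{C|p-q|\,|M(p,q)|}{(E(p)+E(q))^2}.
\end{equation}

Let $V=V_{\mu,\Lambda}$ with $\norm V<1$, and let $Q=Q_\Lambda(\mu)$. The projector $P=P^0_-+Q$ commutes with $D^0-V$, so $[D^0,Q]=[V,P]$ as forms on $H^1$. For $\varphi,\psi\in H^1$, put $\varphi_s=e^{-s|D^0|}P^0_\pm\varphi$ and $\psi_s=e^{-s|D^0|}P^0_\mp\psi$. Then
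$$-\frac d{ds}\langle\varphi_s,Q\psi_s\rangle=\pm\big(\langle D^0\varphi_s,Q\psi_s\rangle-\langle\varphi_s,QD^0\psi_s\rangle\big)=\pm\langle\varphi_s,[V,P]\psi_s\rangle.$$
Integrating over $s>0$, we find $P^0_+QP^0_-+P^0_-QP^0_+=\cL[V,P]$. By the algebraic identity \eqref{eq:idempotent}, the two other blocks of $Q$ add up to $SQ^2$. Hence
\begin{equation}\label{eq:quadratic}
\boxed{Q=\cL[V,P^0_-]+\cL[V,Q]+SQ^2.}
\end{equation}
Replacing $\mu$ by $t\mu$ and identifying the powers of $t$, we see that the terms $Q_n=Q_{n,\Lambda}(\mu,\dots,\mu)$ of \eqref{eq:Q} satisfy
\begin{equation}\label{eq:recursion}
Q_1=\cL[V,P^0_-],\qquad Q_n=\cL[V,Q_{n-1}]+\sum_{j=1}^{n-1}SQ_jQ_{n-j}\quad(n\geq2).
\end{equation}

\begin{step}
Bounds on the three terms of \eqref{eq:quadratic}.
\end{step}

Let $\cV$ be the space of scalar kernels $V$, and $\cK$ the space of matrix kernels $A$, such that almost everywhere
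\begin{equation}\label{eq:spaces}
|V(p,q)|\leq\frac{h(p-q)}{|p-q|}\,E(p)^{1/6}E(q)^{1/6},\qquad|A(p,q)|\leq\frac{g(p-q)}{E(p)^{5/6}E(q)^{5/6}},
\end{equation}
for some $h,g\geq0$ with $Eh,Eg\in L^2(\R^3)$. The norms are the smallest possible values of $\norm{Eh}_{L^2}$ and $\norm{Eg}_{L^2}$. In the variables $k=p-q$ and $q$, these are weighted $L^2_kL^\infty_q$ spaces, hence complex Banach spaces. The growth allowed in $\cV$ will make the effect of the cut-off small. In this appendix we allow complex functions in $\cY$.

By H\"older's inequality, for positive exponents $s_i$ and arbitrary $u_i\in\R^3$,
\begin{equation}\label{eq:Holder}
\int_{\R^3}\prod_iE(q+u_i)^{-s_i}\,dq\leq\int_{\R^3}E(q)^{-s}\,dq<\infty\qquad\text{if }s=\sum_is_i>3.
\end{equation}
With $s=10/3$, this shows that $\cK$ embeds continuously in $\gS_2(\gH)$.

\begin{lemma}\label{lem:kernels}
For $V\in\cV$ and $A,A'\in\cK$, we have
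\begin{align}
\norm{\cL[V,P^0_-]}_\cK&\leq C\norm V_\cV,\label{eq:k1}\\
\norm{\cL[V,A]}_\cK+\norm{\rho\big[\cL[V,A]\big]}_\cY&\leq C\norm V_\cV\norm A_\cK,\label{eq:k2}\\
\norm{SAA'}_\cK+\norm{\rho[SAA']}_\cY&\leq C\norm A_\cK\norm{A'}_\cK.\label{eq:k3}
\end{align}
The integrals defining the products of kernels and the densities converge absolutely almost everywhere.
\end{lemma}

\begin{proof}
We may assume that $V,A,A'$ satisfy \eqref{eq:spaces} with functions $h,g,g'$ such that $Eh$, $Eg$ and $Eg'$ have norm one in $L^2$. Let $v=h/|k|$. Since $(|k|E)^{-1}\in L^2$, the function $v$ is bounded in $L^1$. Since $E^{-5/6}\in L^4$, the functions $E^{1/6}h$, $E^{1/6}g$ and $E^{1/6}g'$ are bounded in $L^{4/3}$. We now use $E(u+u')\leq E(u)+|u'|\leq2E(u)E(u')$ and Young's inequality, in particular $L^{4/3}\ast L^{4/3}\subset L^2$, to get
\begin{gather}
\norm{E\,(v\ast g)}_{L^2}\leq\norm{v\ast(Eg)}_{L^2}+\norm{h\ast g}_{L^2}\leq C,\label{eq:c1}\\
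\big\|E^2\,(g^2\ast g'^2)\big\|_{L^1}+\norm{g\ast g'}_{L^\infty}+\big\|E^{1/6}\,(g\ast g')\big\|_{L^2}\leq C.\label{eq:c2}
\end{gather}
In the rest of the proof, $p=q+k$.

\smallskip
\noindent\emph{Proof of \eqref{eq:k1}.} The kernel of $[V,P^0_-]$ is $V(p,q)(S(p)-S(q))/2$. By \eqref{eq:angle} and \eqref{eq:Lbounds},
$$|\cL[V,P^0_-](p,q)|\leq\frac{C|k|\,|V(p,q)|}{(E(p)+E(q))^2}\leq\frac{Ch(k)}{E(p)^{5/6}E(q)^{5/6}}.$$

\smallskip
\noindent\emph{Proof of \eqref{eq:k2}.} It suffices to treat $VA$, since $AV$ is handled by exchanging the roles of $p$ and $q$. We have
$$|(VA)(p,q)|\leq\frac{E(p)^{1/6}}{E(q)^{5/6}}\int\frac{v(k-u)\,g(u)}{E(q+u)^{2/3}}\,du.$$
The first bound in \eqref{eq:Lbounds} gives $|\cL(VA)(p,q)|\leq2(v\ast g)(k)E(p)^{-5/6}E(q)^{-5/6}$, and \eqref{eq:c1} yields the estimate in $\cK$. For the density, we use the second bound in \eqref{eq:Lbounds} together with $(E(p)+E(q))^2\geq E(k)^{1/6}E(p)^{11/6}$:
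\begin{align*}
\int|\tr\cL(VA)(q+k,q)|\,dq&\leq\frac{C|k|}{E(k)^{1/6}}\iint\frac{v(k-u)\,g(u)\,dq\,du}{E(q+k)^{5/3}E(q+u)^{2/3}E(q)^{5/6}}\\
&\leq\frac{C|k|}{E(k)^{1/6}}\,(v\ast g)(k).
\end{align*}
The last line is \eqref{eq:Holder} with $s=19/6$. The estimate in $\cY$ follows from \eqref{eq:c1}.

\smallskip
\noindent\emph{Proof of \eqref{eq:k3}.} We have
$$|(SAA')(p,q)|\leq\frac1{E(p)^{5/6}E(q)^{5/6}}\int\frac{g(k-u)\,g'(u)}{E(q+u)^{5/3}}\,du.$$
Since $E^{-5/3}\in L^2$, the integral is at most $C(g^2\ast g'^2)(k)^{1/2}$, and \eqref{eq:c2} yields the estimate in $\cK$. Integrating instead over $q$, and using \eqref{eq:Holder} with $s=10/3$, we get
$$\int|\tr(SAA')(q+k,q)|\,dq\leq C\,(g\ast g')(k).$$
The estimate in $\cY$ follows from the second bound in \eqref{eq:c2} on the ball $|k|\leq1$, where $|k|^{-1}$ is square integrable, and from the third bound outside this ball.
\end{proof}

\begin{step}
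End of the proof of Proposition \ref{prop:F}.
\end{step}

A map between complex Banach spaces which vanishes at $0$ is analytic at $0$ if, near $0$, it is a sum $\sum_{n\geq1}G_n(V,\dots,V)$ of symmetric $n$-linear maps with $\norm{G_n}\leq C^n$. Such a map is Lipschitz near $0$. We use the analytic implicit function theorem \cite[\S15]{Deimling} in the following form: if $G:\cV\times\cK\to\cK$ is a continuous polynomial with $G(0,0)=0$ and $\partial_AG(0,0)=0$, then the equation $A=G(V,A)$ has a solution $A=\Gamma(V)$ which is analytic at $0$, with $\Gamma(0)=0$.

By Lemma \ref{lem:kernels}, this applies to $G(V,A)=\cL[V,P^0_-]+\cL[V,A]+SA^2$. The homogeneous terms $\Gamma_n(V)$ of $\Gamma(V)$ obey the recursion \eqref{eq:recursion}. By the same lemma,
$$\Phi(V):=-\rho\big[\Gamma(V)-\Gamma_1(V)\big]=-\rho\big[\cL[V,\Gamma(V)]\big]-\rho\big[S\Gamma(V)^2\big]$$
is analytic at $0$ as a map from $\cV$ to $\cY$, and its homogeneous terms are $-\rho[\Gamma_n(V)]$ for $n\geq2$. \emph{Neither $\Gamma$ nor $\Phi$ depends on the cut-off.}

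We return to the potentials \eqref{eq:V}. Since $E(p)E(q)\geq\Lambda$ wherever the kernels of $V_{\mu,\Lambda}$ and $V_{\mu,\infty}$ differ, we have
\begin{equation}\label{eq:Vnorm}
\norm{V_{\mu,\Lambda}}_\cV\leq\norm\mu_\cX,\qquad\norm{V_{\mu,\Lambda}-V_{\mu,\infty}}_\cV\leq\Lambda^{-1/6}\norm\mu_\cX.
\end{equation}
The kernel \eqref{eq:V} is dominated by an integrable function of $p-q$, and $\cK\subset\gS_2$, so the products of kernels in \eqref{eq:recursion} agree with the products of operators. By induction, $\Gamma_n(V_{\mu,\Lambda})=Q_{n,\Lambda}(\mu,\dots,\mu)$ for all $n$. Summing over $n$, we obtain
$$Q_\Lambda(\mu)=\Gamma(V_{\mu,\Lambda})\in\gS_2,\qquad F_\Lambda(\mu)=\Phi(V_{\mu,\Lambda})\in\cY$$
for $\norm\mu_\cX\leq r$, with a small universal constant $r$. These densities are real because the operators involved are self-adjoint. As $\Phi$ is Lipschitz near $0$ and $\mu\mapsto V_{\mu,\Lambda}$ is linear, \eqref{eq:Lip} and \eqref{eq:cutoff} follow from \eqref{eq:Vnorm}.

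By polarization, the symmetric multilinear maps in the expansion of $\mu\mapsto\Phi(V_{\mu,\infty})$ are the $F_j$, $j\geq2$. Hence $\norm{F_j}\leq C^j$. To obtain \eqref{eq:series}, it remains to see that $F_2=0$, which is Furry's theorem \cite{Furry}. The antiunitary charge conjugation $\psi\mapsto i\beta\alpha_2\overline\psi$ anticommutes with $D^0+i\eta$ and commutes with real potentials. Conjugating by it therefore changes the sign of $Q_{2,\infty}(\mu,\mu)$, by \eqref{eq:Qn}. The same operation replaces a density by its complex conjugate. The real function $F_2(\mu,\mu)$ thus equals its opposite, and $F_2=0$.\qed

\end{document}
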